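# The shuffle-exchange conjecture fails by an unbounded number of stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(k,n)$ be the number of shuffle-exchange stages, built from $k\times k$ switches, needed to realize every permutation of $k^n$ inputs. The shuffle-exchange conjecture asserts that $d(k,n)=2n-1$. We disprove it in the classical binary case with an explicit permutation of 32 inputs, and we determine all pairs $(k,n)$ for which it holds. We then prove that $d(k,n)>2n+\frac12\log_k(n/420)$ for all $k\ge2$ and $n\ge420$. Thus no additive constant repairs the conjecture, and two passes through an Omega network do not realize all permutations. All proofs can be checked by hand.

## 1. Introduction

Let $k,n\ge2$ and $A=\mathbb Z/k\mathbb Z$. A *stage* is a bijection of $A^n$ of the form
$$x_1x_2\cdots x_n\longmapsto x_2\cdots x_n\,f(x),$$
that is, a perfect shuffle followed by a column of switches. Let $d(k,n)$ be the least $d$ such that every permutation of $A^n$ is a product of $d$ stages. If $d$ stages suffice, then so do $d+1$.

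The shuffle-exchange conjecture, which goes back to Stone [12] and Beneš [2], states that $d(k,n)=2n-1$. A weaker question is whether $2n$ stages suffice. Equivalently, it asks whether two identical butterflies in series can route every permutation on node-disjoint paths; see Bradley [3].

### Previous results

The following results are summarized in [4, 9].

- The general lower bound is $d(k,n)\ge2n-1$.
- Equality holds for $n=2$, by the Slepian–Duguid theorem, for $(k,n)=(2,3)$ [7, 11], and for $(k,n)=(2,4)$ [5, 8].
- Parker [10] proved $d(2,n)\le3n$. Later work, including [5, 7, 8, 13], gives $d(2,n)\le3n-5$ for $n\ge4$. In general, $d(k,n)\le3n-3$.
- A published proof of the binary conjecture was refuted in [1].
- In 2026, Chojecki [4] proved that $d(k,3)=6$ for $k\ge3$. This refutes the conjecture for those parameters, but does not cover $k=2$ or any $n\ge4$.

To my knowledge, no lower bound above $2n-1$ was known for $k=2$ or for $n\ge4$, and none above $2n$ was known for any parameters.

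### New results

**Theorem 1.** We have $d(2,n)\ge2n$ for all $n\ge5$, and $d(k,n)\ge2n$ for all $k,n\ge3$. Together with the known small cases, this gives
$$d(k,n)=2n-1\quad\Longleftrightarrow\quad n=2\ \text{ or }\ (k,n)\in\{(2,3),(2,4)\}.$$
Moreover, $d(2,5)=10$.

**Theorem 2.** Let $k\ge2$ and $e\ge0$ be integers. If $n\ge420\,k^{2e}$, then $d(k,n)\ge2n+e+1$. Hence
$$d(k,n)>2n+\tfrac12\log_k(n/420)\qquad(n\ge420).$$

In particular, the double butterfly is not rearrangeable for $n\ge420$, and $d(k,n)-2n\to\infty$ for every fixed $k$. We do not determine the leading constant: whether $d(k,n)=(2+o(1))n$ remains open.

### Method

The argument resembles the work of Jiang, Mateescu, Yaakobi, Bruck, Siegel, Vardy and Wolf [6] on moving data in a nearly full flash memory. They view a permutation at the level of blocks and decompose it into matchings and cycles. An erased page is recovered from parities, and this recovery propagates along a cycle. Their lower bound rests on the fact that a full memory has no room for a duplicate page.

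Here a similar mechanism acts as an obstruction. A fully loaded network fixes the checksum, and in fact the whole histogram, of the routing labels on each block. We take a permutation that moves whole blocks and perturb it along one cycle. Recovering the missing labels from the checksums then forces labels to repeat along the cycle, more often than the network has room for.

Two ideas are borrowed. The window description of a routing is that of Linial and Tarsi [7]. Chojecki's observation that two perfect matchings of $A\times A$ sharing $k-1$ points coincide [4] is a two-letter instance of the recovery step.

## 2. Conservation of labels

Fix $e\ge-1$ and a permutation $\pi$ of $A^n$. We name each packet by its input $x$ and write $y=\pi(x)$.

The permutation $\pi$ is a product of $2n+e$ stages if and only if each packet can be given letters $z_1,\dots,z_{n+e}$ such that, in the word
$$x_1\cdots x_n\ z_1\cdots z_{n+e}\ y_1\cdots y_n,$$
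every window of $n$ consecutive positions is a bijection from the packets to $A^n$. Indeed, the windows are the successive positions of the packet. Conversely, two consecutive bijective windows define a stage. We call such an assignment a *routing*.

The *address* of an input is $x_nx_{n-1}\cdots x_1$, and the address of an output is $y_1\cdots y_n$. An *input $b$-block* is the set of inputs whose addresses have a given prefix of length $b$. An *output $a$-block* is defined in the same way. For $a,b\ge1$ with $a+b\le n-e$, put
$$Z(a,b)=(z_i:\ e+a<i\le n-b).$$
We say that $Z(a,b)$ is *uniform* on a set of packets if it takes every value in $A^{n-e-a-b}$ equally often there. Uniformity is preserved by disjoint unions, and by deleting a subset on which the function is uniform.

**Lemma 3.** In any routing, $Z(a,b)$ is uniform on each input $b$-block, and on $\pi^{-1}(Y)$ for each output $a$-block $Y$.

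*Proof.* The window $x_{n-b+1}\cdots x_nz_1\cdots z_{n-b}$ is bijective. So $(z_1,\dots,z_{n-b})$ takes each value exactly once on an input $b$-block. Likewise, $(z_{e+a+1},\dots,z_{n+e})$ takes each value exactly once on $\pi^{-1}(Y)$. The tuple $Z(a,b)$ is a subtuple of both. ∎

All our permutations have the following form. Take a permutation $\pi_0$, a directed cycle with successor map $v\mapsto v^+$, and distinct inputs $p_v$, one for each vertex. Define
$$\pi(p_v)=\pi_0(p_{v^+}),\qquad \pi=\pi_0\ \text{ on all other inputs}.\tag{1}$$
We identify the packet $p_v$ with the edge $v\to v^+$. The *input* and *output* of the vertex $v$ are $p_v$ and $\pi_0(p_v)$. A function on packets is *conserved* at a vertex set $V$ if it has the same multiset of values on the edges entering $V$ as on the edges leaving $V$.

**Lemma 4.** Suppose that $S$ is a union of input $b$-blocks and $\pi_0(S)$ is a union of output $a$-blocks. In any routing of $\pi$, the function $Z(a,b)$ is conserved at $V=\{v:p_v\in S\}$.

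*Proof.* Put $S'=\pi^{-1}(\pi_0(S))$. By Lemma 3, $Z(a,b)$ is uniform on both $S$ and $S'$, and these sets have equal size. So it has the same multiset of values on $S\setminus S'$ and on $S'\setminus S$. By (1), these are the sets of edges leaving and entering $V$, respectively. ∎

Suppose that $\pi_0$ maps input $c$-blocks onto output $c$-blocks. For $a,b\le c$, Lemma 4 has two special cases.

- **(Out)** $Z(a,c)$ is conserved at the set of vertices whose outputs lie in a given union of output $a$-blocks.
- **(In)** $Z(c,b)$ is conserved at the set of vertices whose inputs lie in a given union of input $b$-blocks.

## 3. Proof of Theorem 1

In §3.1 and §3.2 we have $e=-1$, so $Z(a,b)=(z_a,\dots,z_{n-b})$.

### 3.1. The binary counterexample

Let $k=2$ and $n\ge5$. Let $X_0,X_1,X_2,X_3$ be the sets of inputs with $x_{n-1}x_n=00,01,11,10$, respectively. Let $Y_0,Y_1,Y_2,Y_3$ be the sets of outputs with $y_1y_2=00,01,10,11$. The input 1-blocks, or *halves*, are $X_0\cup X_3$ and $X_1\cup X_2$. The output halves are $Y_0\cup Y_1$ and $Y_2\cup Y_3$.

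For $u\in A^{n-3}$ and $s\in A^3$, put $\pi_0(us)=\varphi(s)u$, where $\varphi$ is as follows.

| $s$ | 000 | 100 | 001 | 101 | 011 | 111 | 010 | 110 |
|---|---|---|---|---|---|---|---|---|
| $\varphi(s)$ | 000 | 110 | 010 | 011 | 100 | 111 | 001 | 101 |
| from | $X_0$ | $X_0$ | $X_1$ | $X_1$ | $X_2$ | $X_2$ | $X_3$ | $X_3$ |
| to | $Y_0$ | $Y_3$ | $Y_1$ | $Y_1$ | $Y_2$ | $Y_3$ | $Y_0$ | $Y_2$ |

Thus $\pi_0$ maps 3-blocks onto 3-blocks. Let $p_0,p_1,p_2$ be the inputs with $u=0^{n-3}$ and $s=000,001,011$. Define $\pi$ by (1), using the cycle $0\to1\to2\to0$. Vertex $i$ has its input in $X_i$ and its output in $Y_i$. Under $\pi$, the three packets travel as
$$p_0:X_0\to Y_1,\qquad p_1:X_1\to Y_2,\qquad p_2:X_2\to Y_0.$$

For $n=5$, reading $x_1\cdots x_5$ as a binary number, the values $\pi(0),\dots,\pi(31)$ are

    8 16 4  0 24 12 20 28    1  9 5 17 25 13 21 29
    2 10 6 18 26 14 22 30    3 11 7 19 27 15 23 31

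Suppose that $\pi$ has a routing with $2n-1$ stages.

By (Out) applied to each $Y_i$, the packets $p_0,p_1,p_2$ agree on $Z(2,3)$. By (In) applied to each $X_i$, they agree on $Z(3,2)$. Since $n\ge5$, they agree on all of $z_2,\dots,z_{n-2}$. Applying (Out) to $Y_2\cup Y_3$ and (In) to $X_0\cup X_3$ gives
$$z_1(p_1)=z_1(p_2),\qquad z_{n-1}(p_0)=z_{n-1}(p_2).\tag{2}$$

Let $K$ be the set of all packets that agree with $p_2$ on $z_2,\dots,z_{n-2}$. The *tag* of $p\in K$ is the pair of bits
$$\bigl(z_1(p)+z_1(p_2),\ z_{n-1}(p)+z_{n-1}(p_2)\bigr).$$
Bijectivity of the four central windows gives three rules.

- **(a)** Exactly two packets of $K$ start in each $X_i$, and their tags differ in the first bit.
- **(b)** Exactly two packets of $K$ end in each $Y_i$, and their tags differ in the second bit.
- **(c)** Each tag occurs exactly once in each input half and exactly once in each output half.

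The tag of $p_2$ is 00. The packets $p_1$ and $p_2$ start in the same half, so by (2) and (c) the tag of $p_1$ is 01. The packets $p_0$ and $p_2$ end in the same half, so the tag of $p_0$ is 10.

Let $g$ be the packet of $K\cap X_1$ other than $p_1$. It ends in $Y_1$, as does $p_0$. By (a) and (b), its tag is 11.

By (c), some packet $g'\in K\cap(X_0\cup X_3)$ also has tag 11. By (a), it cannot start in $X_0$, which contains $p_0$. So it starts in $X_3$ and ends in $Y_0$ or $Y_2$. If it ends in $Y_0$, then $g$ and $g'$ violate (c). If it ends in $Y_2$, then $p_1$ and $g'$ violate (b).

This contradiction proves that $d(2,n)\ge2n$.

### 3.2. Larger alphabets

Let $k,n\ge3$. For $n=3$, the following is a variant of the example in [4].

Let $X_i$ and $Y_i$, for $i\in A$, now denote the input and output 1-blocks. Each consists of $k$ 2-blocks. Choose $\pi_0$ mapping 2-blocks onto 2-blocks, with $\pi_0(X_i)=Y_i$ for $i\ge3$. For $i,j\in\{0,1,2\}$, let the number of 2-blocks sent from $X_i$ to $Y_j$ be the $(i,j)$ entry of
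$$\begin{pmatrix}k-1&0&1\\0&1&k-1\\1&k-1&0\end{pmatrix}.$$
This is possible because all row and column sums equal $k$. For $i=0,1$, pick $p_i\in X_i$ with $\pi_0(p_i)\in Y_i$. Obtain $\pi$ by exchanging their destinations.

Consider a routing with $2n-1$ stages. By (Out) for $Y_0$ and (In) for $X_0$, the packets $p_0$ and $p_1$ agree on $Z(1,2)$ and $Z(2,1)$. Since $n\ge3$, they agree on $Z(1,1)$.

Each value of $Z(1,1)$ occurs exactly once in every input 1-block and every output 1-block. So a third packet, starting in $X_2$, has the same value. It ends in $Y_0$, as does $p_1$, or in $Y_1$, as does $p_0$. Both are impossible. Hence $d(k,n)\ge2n$.

### 3.3. The value of $d(2,5)$

Since $d(2,4)=7$, it remains to show that $d(k,n-1)\le2n-3$ implies $d(k,n)\le2n$. This is a case of a known recurrence [9]. We include a proof along the lines of the case $n=3$ in [4].

For each packet, join $x_2\cdots x_n$ to $y_1\cdots y_{n-1}$. By König's theorem, this $k$-regular bipartite multigraph splits into perfect matchings indexed by $\kappa\in A$. These are the block-permutation sets of [6].

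Each matching is a permutation of $A^{n-1}$. Route it in $2n-3$ stages, obtaining for each of its packets an *inner word*
$$x_2\cdots x_n\ v_1\cdots v_{n-2}\ y_1\cdots y_{n-1}.$$
Put $z=(\kappa+x_n,v_1,\dots,v_{n-2},\kappa)$. Every window of $xzy$ other than $x$ and $y$ determines both $\kappa$ and $n-1$ consecutive letters of the inner word. It therefore determines the packet, so we have a routing with $2n$ stages. ∎

## 4. Proof of Theorem 2

Fix $k\ge2$, $e\ge0$ and $n\ge420k^{2e}$. Put
$$h=5k^e,\qquad q=3h,\qquad B=h+2,\qquad E=2B.$$
Then
$$2Eq=300k^{2e}+120k^e\le n-e.\tag{3}$$

We read addresses in *chunks* of $q$ letters. Let $\Gamma=A^q$ be the set of chunks, linearly ordered, and let $Q=|\Gamma|\ge8^h$. A block of *depth* $j$ means a $jq$-block. A *bundle* is a block of depth $E$.

We build a cycle out of long paths, called visits, of kinds $L_1,\dots,L_h$ and $R_1,\dots,R_h$. A capacity bound will show that fewer than $h/2$ visits of one kind can share a certain routing label. The order of the visits will force at least $h/2$ of them to share it.

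### 4.1. The order of the visits

For $1\le i,j\le h$, define words
$$w(i,j)=\begin{cases}R_iL_j&\text{if }\min(i,j)=1,\\ w(i,j-1)\,w(i-1,j)&\text{otherwise.}\end{cases}$$
We call the subscript of a letter its *priority*. Induction gives the following properties of $w(i,j)$.

- Its letters alternate between $R$ and $L$.
- It begins with $R_i$, and all its other $R$'s have priority less than $i$.
- It ends with $L_j$, and all its other $L$'s have priority less than $j$.
- Its length is $2\binom{i+j-2}{i-1}$.

The recursion organizes $w(h,h)$ into a binary tree of subwords, which we call *nodes*. A node arising as $w(i,j)$ has *type* $(i,j)$. If $i,j\ge2$, it has a *first child* of type $(i,j-1)$ and a *second child* of type $(i-1,j)$.

### 4.2. The cycle

Give each letter occurrence in $w(h,h)$ its own identifier $\iota\in\Gamma$. Let $I$ be the set of identifiers, so $|I|\le4^h/2$.

Partition $\Gamma$ into sets $\Gamma_L$ and $\Gamma_R$, each of size at least $\lfloor Q/2\rfloor$. Fix $\gamma_L\in\Gamma_L$ and $\gamma_R\in\Gamma_R$. For $T\in\{L,R\}$ and $1\le j\le h$, put
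$$\Sigma_{T,j}=(\Gamma_T\setminus\{\gamma_T\})\times(\Gamma\setminus I)^{j-1}.$$
Since $h\ge5$, we have $h|I|/Q\le h/2^{h+1}\le5/64$. Therefore
$$|\Sigma_{T,j}|\ \ge\ 0.49\left(1-\tfrac5{64}\right)Q^j\ >\ \tfrac25Q^j.\tag{4}$$

Replace each occurrence of $T_j$ by a directed path, called a *visit*, with one vertex for each $\sigma\in\Sigma_{T,j}$ in lexicographic order. Join consecutive visits by edges called *links*. Close the cycle with a link $p^*$ from the final visit $L_h$ to the initial visit $R_h$. Every visit has one entry link and one exit link.

The vertex $\sigma$ of the visit with identifier $\iota$ receives two address prefixes.

| | input prefix | output prefix |
|---|---|---|
| $L$-visit | $(\gamma_L,\iota,\sigma)$ | $(\sigma,\iota)$ |
| $R$-visit | $(\sigma,\iota)$ | $(\gamma_R,\iota,\sigma)$ |

Each prefix has at most $B$ chunks. On either side, no vertex's prefix is an initial segment of another's. For prefixes $(\gamma_T,\iota,\sigma)$, this holds because $\iota$ determines the length of $\sigma$. For prefixes $(\sigma,\iota)$, it holds because $\iota$ is the only chunk after the first that lies in $I$. The two forms have different first chunks.

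Pad each prefix with zero chunks to length $E$. This gives every vertex its own input bundle and its own output bundle. We call these bundles *marked*.

### 4.3. The permutation

For $T\in\{L,R\}$, the *$T$-region* on either side consists of the addresses whose first chunk lies in $\Gamma_T$. Both bundles of a vertex in a $T$-visit lie in the $T$-regions. Define the following blocks.

- $P$ and $W$ are, respectively, the input and output blocks of depth 1 with first chunk $\gamma_L$.
- $F$ is an input block of depth $B$ in the $L$-region, outside $P$.
- $P'$ and $W'$ are, respectively, the output and input blocks of depth 1 with first chunk $\gamma_R$.
- $F'$ is an output block of depth $B$ in the $R$-region, outside $P'$.

The block $P$ contains the input bundles of all $L$-vertices, and $P'$ contains the output bundles of all $R$-vertices. The blocks $W,F,W',F'$ contain no marked bundle. Each of $F$ and $F'$ contains $Q^B$ bundles, which is at least the number of vertices.

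Choose $\pi_0$ mapping input bundles onto output bundles, as follows.

1. Map the input bundle of each vertex onto its output bundle.
2. Fill $W$ with all the unmarked bundles of $P$, together with as many bundles of $F$ as are needed.
3. Map $W'$ onto all the unmarked bundles of $P'$, together with as many bundles of $F'$ as are needed.
4. Match the remaining bundles so that each input region maps onto the corresponding output region.

Steps 1–3 use disjoint sets of bundles and respect the regions, so step 4 is possible. Let $p_v$ be any input in the input bundle of $v$, and define $\pi$ by (1).

Suppose, for a contradiction, that $\pi$ has a routing with $2n+e$ stages. Write $C(a,b)=Z(aq,bq)$. By (3), for $1\le a,b\le E$,
$$\text{the letters of }C(a,b)\text{ are exactly those occurring in }C(a,E)\text{ or }C(E,b).\tag{5}$$
For $2\le j\le h$, put
$$\alpha_j=C(j,E),\qquad\beta_j=C(E,j).$$
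The rules (Out) and (In) apply with $c=Eq$.

### 4.4. Equalities and capacity

**Lemma 5.** Let $2\le j\le h$.

1. The entry and exit links of a visit agree on $\alpha_j$, unless it is an $L$-visit of priority at least $j$.
2. They agree on $\beta_j$, unless it is an $R$-visit of priority at least $j$.
3. Each of $C(E,B)$ and $C(B,E)$ is constant on the edges of the cycle.

*Proof.* The vertices of an $R$-visit with identifier $\iota$ are exactly those whose outputs lie in the depth-2 block $(\gamma_R,\iota)$. By (Out), its two links agree on $\alpha_j$.

In an $L$-visit of priority $i<j$, each vertex is the only vertex in its output block $(\sigma,\iota)$. That block has depth $i+1\le j$. So $\alpha_j$ is conserved at every single vertex of the visit. This proves part 1. Part 2 follows in the same way from (In).

Every vertex is alone in its input block of depth $B$ and in its output block of depth $B$. This gives part 3. ∎

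**Lemma 6.** Let $2\le j\le h$. Fewer than $h/2$ of the $L$-visits of priority at least $j$ have any given value of $\alpha_j$ on their entry link. Fewer than $h/2$ of the $R$-visits of priority at least $j$ have any given value of $\beta_j$ on their exit link.

*Proof.* Suppose that $\mu$ such $L$-visits have $\alpha_j=\xi$ on their entry link.

For $\sigma\in\Sigma_{L,j}$, let $V_\sigma$ be the set of vertices whose output address begins with $\sigma$. These sets contain only vertices of $L$-visits of priority at least $j$. Each such visit passes through all the sets $V_\sigma$, once each and in lexicographic order. Thus the edges entering the first set are the entry links of these visits, and the edges leaving one set are the edges entering the next.

By (Out), $\alpha_j$ is conserved at every $V_\sigma$. So exactly $\mu$ of the edges leaving each $V_\sigma$ have $\alpha_j=\xi$. This gives $\mu|\Sigma_{L,j}|$ distinct edges whose tails are $L$-vertices. By Lemma 5(3) and (5), they all have the same value of $C(j,B)$.

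As packets, these edges belong to
$$M=(P\cup F)\setminus\pi^{-1}(W),$$
because $\pi^{-1}(W)=\pi_0^{-1}(W)$ consists of unmarked bundles of $P\cup F$. By Lemma 3, $C(j,B)$ is uniform on $P\cup F$ and on $\pi^{-1}(W)$. It is therefore uniform on $M$.

Now $|M|=|F|=k^{n-Bq}$, and $C(j,B)$ has $n-e-(j+B)q$ letters. So each value occurs exactly $k^eQ^j$ times on $M$. It follows that $\mu|\Sigma_{L,j}|\le k^eQ^j$. By (4),
$$\mu<\tfrac52k^e=h/2.$$

For $R$-visits, group the vertices by the input blocks $\sigma\in\Sigma_{R,j}$ and use (In), working backwards from the exit links. This gives $\mu|\Sigma_{R,j}|$ edges whose heads are $R$-vertices and which agree on $C(B,j)$. They belong to $M'=\pi^{-1}(P'\cup F')\setminus W'$. This set has size $k^{n-Bq}$, and $C(B,j)$ is uniform on it. The same count applies. ∎

### 4.5. Too many repetitions

**Lemma 7.** For all $i,j\in\{2,\dots,h\}$, there is a node of type $(i,j)$ all of whose internal links agree with $p^*$ on both $\alpha_j$ and $\beta_i$.

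*Proof.* Call a visit *visible* if it is an $R$-visit of priority at least $i$ or an $L$-visit of priority at least $j$. An *arc* is the sequence of links from one visible visit to the next. By Lemma 5, the pair $(\alpha_j,\beta_i)$ is constant on each arc.

Give every link from an $L$-visit to an $R$-visit weight $+1$, and every link from an $R$-visit to an $L$-visit weight $-1$. An arc then has total weight $+1$ if it runs from $L$ to $R$, weight $-1$ if it runs from $R$ to $L$, and weight $0$ otherwise.

Apply Lemma 4 with $S$ equal to the input $L$-region. It shows that $C(j,i)$ is conserved at the set of all $L$-vertices. By (5), the links with any given value of $(\alpha_j,\beta_i)$ have total weight zero. The link $p^*$ is an arc by itself and has weight $+1$. Hence some arc from a visible $R$ to a visible $L$ has the same value as $p^*$.

This arc does not contain $p^*$, so it lies within $w(h,h)$. Take the smallest node containing both of its end visits, and let its type be $(i',j')$. Since those visits are visible, $i'\ge i\ge2$ and $j'\ge j\ge2$. So the node has two children. By minimality, the arc starts in the first child and ends in the second.

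The first child ends with $L_{j'-1}$, and the second begins with $R_{i'-1}$. The arc starts at an $R$ and ends at an $L$, so both of these visits lie strictly inside it. They are therefore invisible, which gives $j'-1<j$ and $i'-1<i$.

Thus $(i',j')=(i,j)$. The only visible visits in a node of this type are its first and last, so the arc is the whole node. ∎

For each pair $(i,j)\in\{2,\dots,h\}^2$ other than $(h,h)$, choose a node as in Lemma 7. It is not the root of the tree. Select one of its visits as follows.

- If the node is a first child, select its last visit. This is an $L_j$ with $2\le j\le h-1$, and its entry link agrees with $p^*$ on $\alpha_j$.
- If the node is a second child, select its first visit. This is an $R_i$ with $2\le i\le h-1$, and its exit link agrees with $p^*$ on $\beta_i$.

No visit is selected twice. Indeed, different pairs give nodes of different types. The nodes ending at a given visit form a chain in which all but the largest are second children, so at most one is a first child. Likewise, at most one second child begins at a given visit.

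We have selected $(h-1)^2-1=h(h-2)$ visits. They belong to the $2(h-2)$ kinds $L_2,\dots,L_{h-1},R_2,\dots,R_{h-1}$. Some kind therefore has at least $h/2$ selected visits, contradicting Lemma 6.

Hence $\pi$ has no routing with $2n+e$ stages, and $d(k,n)\ge2n+e+1$. Taking $e=\lfloor\frac12\log_k(n/420)\rfloor$ gives the second statement of Theorem 2. ∎
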